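# Limit laws and domains of attraction for divergent perpetuities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_n=Q_n+M_nR_{n-1}$, where the pairs $(Q_n,M_n)$ are i.i.d. and the multipliers are non-zero real numbers or, more generally, invertible matrices with a strongly irreducible law. Hitczenko and Wesołowski asked whether a divergent sequence $(R_n)$ can be renormed so as to have a non-degenerate limit. For non-constant, non-isometric multipliers we find all limit laws of $(\ln|R_n|-b_n)/a_n$ and give necessary and sufficient conditions for convergence. We assume no moments, no regular variation, no positivity and no independence of $Q_n$ and $M_n$. Apart from one elementary case, the limit is either a stable law or the law of the supremum of a strictly stable process with Poisson marks.

## 1. Introduction

Let $(Q_n,M_n)$, $n\ge1$, be independent copies of a random pair $(Q,M)\in\mathbb R^d\times GL_d(\mathbb R)$, $d\ge1$, and put
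$$R_n=Q_n+M_nR_{n-1},\qquad R_0=0 .$$
Reversing the first $n$ pairs does not affect the law of $R_n$. We therefore work throughout with the version
$$R_n=\sum_{k=1}^n\Pi_{k-1}Q_k,\qquad \Pi_k=M_1\cdots M_k,\quad \Pi_0=I.$$
When these sums converge, the limit is called a perpetuity; for $d=1$ the exact criterion is due to Goldie and Maller [9]. When they diverge, linear norming is almost always impossible (Theorem 2 below). The question of Hitczenko and Wesołowski [11] then becomes whether there are $a_n>0$ and $b_n\in\mathbb R$ such that
$$\frac{\ln|R_n|-b_n}{a_n}\xrightarrow{d}V,\qquad V\text{ non-degenerate}.\tag{1.1}$$

Many sufficient conditions are known for $d=1$. Early results are due to Grincevičius [10], Pakes [16], and Rachev and Samorodnitsky [18]. Normal, half-normal and Fréchet limits appear in [11]. A boundary case left there was settled by Iksanov and Pilipenko [12] and by Wang [19]. Buraczewski and Iksanov [7] proved functional theorems for contracting multipliers, and Iksanov, Pilipenko and Samoilenko [13] treated positive coefficients with $\ln M$ attracted to a stable law. These results start from assumptions on moments or tails. We start from (1.1) itself and find out what it forces.

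Our standing assumptions are the following.

- **(A1)** $M$ is non-constant and strongly irreducible: no finite union of proper non-zero subspaces is a.s. invariant under $M$.
- **(A2)** There is no $c\in\mathbb R^d$ with $Q+Mc=c$ a.s.
- **(A3)** The support of $M$ lies in no compact subgroup of $GL_d(\mathbb R)$.

For $d=1$ irreducibility is automatic and (A3) means that $P(|M|=1)<1$. The isometric case is a problem about sums rather than products, and we do not treat it.

We write $|\cdot|$ for a Euclidean norm and $\|\cdot\|$ for the operator norm. If $M$ is a.s. a similarity for some Euclidean norm, we use that norm. If, in addition, $\|M\|$ equals a constant $\rho$, we say that $M$ has *non-random modulus* $\rho$; by (A3), $\rho\ne1$. In all other cases the modulus is called *random*. Put
$$X=\ln\|M\|,\qquad Y=\ln^+(|Q|+\|M\|),\qquad S_n=\ln\|\Pi_n\|.$$
The *exceptional case* is that of non-random modulus $\rho>1$ with $EY<\infty$. By Lemma 2 below, either $R_n$ converges a.s. or $|R_n|\to\infty$ in probability. In the second case we call $(R_n)$ *divergent*.

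We next describe the limits. Let $\mathbb H=\{(x,y):y\ge x^+\}$. Let $\nu$ be a measure on $\mathbb H\setminus\{0\}$ that is finite on each set $\{y>\delta\}$, $\delta>0$, and integrates $\min(1,x^2)$. Take Poisson points $(t_i,x_i,y_i)$ with intensity $dt\otimes\nu$. Let $L$ be a Lévy process with jumps $x_i$ at the times $t_i$, possibly with a drift and an independent Brownian part. Set
$$W_t=\max\Big\{\sup_{s\le t}L_s,\ \sup_{t_i\le t}(L_{t_i-}+y_i)\Big\}.$$
We call $(L,W)$ a *marked Lévy process* and the $y_i$ its *marks*. Its law is determined by its *characteristics*: the law of $L_1$ and the restriction $\nu_+$ of $\nu$ to $\{y>0\}$. It is *$\alpha$-stable* if $(L_t,W_t)\overset d=t^{1/\alpha}(L_1,W_1)$ for all $t$. Convergence of measures to $\nu_+$ will mean convergence, to finite limits, of the integrals of all bounded Lipschitz functions that vanish for small $y$.

**Theorem 1.** *Let $(R_n)$ be divergent and not exceptional. Then (1.1) holds for some $V$ if and only if one of the following conditions is satisfied.*

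*(i) $b_n/a_n\to\theta\in\mathbb R$, and*
$$\frac{S_n}{a_n}\xrightarrow{d}L_1,\qquad nP\Big(\frac{(X,Y)}{a_n}\in\cdot\Big)\to\nu_+,\tag{1.2}$$
*where $\nu_+\neq0$ or $L_1^+$ is non-constant.*

*(ii) $b_n/a_n\to\infty$, the sequence $(S_n-b_n)/a_n$ has a non-degenerate limit in distribution, and*
$$\sum_{k=1}^nP\big(Y>\max(a_n,b_k)\big)\to0.\tag{1.3}$$

*In case (i), $L_1$ and $\nu_+$ are the characteristics of an $\alpha$-stable marked Lévy process with $0<\alpha\le2$, and $V\overset d=W_1-\theta$. In case (ii), $V$ is the limit of $(S_n-b_n)/a_n$, and it is stable with index in $[1,2]$.*

**Remarks.** (1) For $d=1$, and for similarities, $S_n$ is a random walk with step $X$. The conditions on $S_n$ are then classical conditions on the law of $X$. For other matrices they concern the norms of the products, and can be verified by the theorems of Benoist and Quint [1] and Péneau [17]. Each of (i) and (ii) implies divergence.

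(2) Suppose that the modulus is random and $E\ln^2\max(\|M\|,\|M^{-1}\|)<\infty$. Then
$$(S_n-n\chi)/(v\sqrt n)\xrightarrow{d}\mathcal N\tag{1.4}$$
for some $\chi\in\mathbb R$ and $v>0$, where $\mathcal N$ is standard normal. This is [1, Theorem 1.1], or the classical central limit theorem for similarities. Theorem 1 shows that
$$\frac{\ln|R_n|}{v\sqrt n}\xrightarrow{d}|\mathcal N|\iff \chi=0\ \text{ and }\ y^2P(\ln|Q|>y)\to0,$$
$$\frac{\ln|R_n|-n\chi}{v\sqrt n}\xrightarrow{d}\mathcal N\iff\chi>0\ \text{ and }\ E\big[\min(\ln|Q|,n);\ \ln|Q|>\sqrt n\big]\to0.$$
The first line covers critical multipliers of arbitrary sign, a case left open in [11]. For $\chi>0$, the tail $P(\ln|Q|>y)\sim1/(y\ln y\ln\ln y)$ gives a normal limit although $E\ln^+|Q|=\infty$. With the tail $1/(y\ln y)$, no choice of $a_n$ and $b_n$ gives (1.1).

(3) For the maximum of an unperturbed random walk, related results were obtained from fluctuation identities; see Bingham [3]. Those identities are not available here. We show instead that the laws of a self-similar supremum determine the whole marked process (Lemma 5).

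After the preliminaries of Section 2, we consider in turn linear norming, the case $b_n=0$ and the case $b_n/a_n\to\infty$. The last section shows that nothing else can occur.

## 2. Products and the running maximum

Write $g_k(x)=Q_k+M_kx$ and $G_n=g_1\circ\dots\circ g_n$, so that $G_n(x)=R_n+\Pi_nx$. When the sequence is cut after $m$ terms, a prime marks quantities built from $g_{m+1},g_{m+2},\dots$. For example, $R_{m+n}=R_m+\Pi_mR_n'$. The symbol $O_P(1)$ denotes a tight family, and $\mathcal E$ is a standard exponential variable independent of everything else.

Let $\Gamma$ be the semigroup generated by $I$ and the support of $M$. Let $\mathcal A$ be the closure of $\{A/\|A\|:A\in\Gamma\}$, and let $p$ be the least rank in $\mathcal A$. We use the following consequence of strong irreducibility, which needs no moments [5, Part A, Theorem III.3.1]. There is a random $p$-dimensional subspace $F$ such that a.s. every limit point of $\Pi_n/\|\Pi_n\|$ has range $F$, and $P(x\perp F)=0$ for every $x\ne0$.

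**Lemma 1.** *There is a function $\varepsilon(K)\to0$, $K\to\infty$, such that for all $n$ and all matrices $A$,*
$$P\big(\|\Pi_nA\|<e^{-K}\|\Pi_n\|\|A\|\big)+P\big(\|A\Pi_n\|<e^{-K}\|A\|\|\Pi_n\|\big)\le\varepsilon(K).\tag{2.1}$$
*In the first term $A$ may also be a vector. Moreover,*
$$\lim_{K\to\infty}\limsup_{n\to\infty}\sup_{A\in\Gamma,\,|x|=1}P\big(|A\Pi_nx|<e^{-K}\|A\|\|\Pi_n\|\big)=0.\tag{2.2}$$

*Proof.* Suppose that $P(|\Pi_{n_i}^Tx_i|<\|\Pi_{n_i}\|/i)\ge\delta>0$ for unit vectors $x_i\to x$. Invertibility forces $n_i\to\infty$. With probability at least $\delta$ infinitely many of these events occur, and then $x\perp F$, a contradiction. This bounds the second term of (2.1). The first is handled by passing to $M^T$, which is also strongly irreducible.

Let $A,B\in\mathcal A$, with $B$ of rank $p$ and $AB\ne0$. Then $AB/\|AB\|\in\mathcal A$, so $AB$ has rank $p$ and the same kernel as $B$. By compactness, $|ABx|$ is bounded away from zero when $|x|=1$, $\|AB\|\ge e^{-K}$, $|Bx|\ge e^{-K}$, and $B\in\mathcal A$ is close enough to the elements of rank $p$. Taking $B=\Pi_n/\|\Pi_n\|$ and using (2.1) gives (2.2). ∎

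Define
$$Z_n=\max_{0\le k\le n}\ln(|R_k|+\|\Pi_k\|),\qquad\xi_n=(S_n,Z_n)\in\mathbb H .$$
Thus $\xi_1=(X_1,Y_1)$. The triangle inequality gives
$$S_{m+n}\le S_m+S_n',\qquad Z_{m+n}\le Z_m+Z_n',\qquad Z_{m+n}\le\ln2+\max(Z_m,S_m+Z_n'),\tag{2.3}$$
$$e^{Z_n}\le\sum_{k=1}^ne^{S_{k-1}+Y_k}.\tag{2.4}$$
Give $\mathbb H$ the associative product $(x,y)*(x',y')=(x+x',\max(y,x+y'))$. A marked Lévy process has stationary independent increments for this product. We claim that
$$\xi_{m+n}=\xi_m*\xi_n'+O_P(1)\tag{2.5}$$
uniformly in $m$ and $n$, and also uniformly when we condition on the primed block. For the first coordinate we may condition on either block.

Indeed, the upper bounds are in (2.3), and the lower bound for the first coordinate is (2.1). For the second coordinate, $Z_{m+n}\ge Z_m$. If $k$ attains the maximum that defines $Z_n'$, then
$$2e^{Z_{m+n}}\ge|R_m|+|R_{m+k}|+\|\Pi_{m+k}\|\ge|\Pi_mR_k'|+\|\Pi_m\Pi_k'\|,$$
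and (2.1) applies again.

**Lemma 2.** *Either $|R_n|\to\infty$ in probability, or almost surely $\Pi_n\to0$ and $R_n$ converges.*

*Proof.* Let $D_l$ be the space of $(x,t)\in\mathbb R^{d+1}$ for which $\Pi_lx+tR_l$ is a.s. constant. By independence and invertibility the spaces $D_l$ decrease, so they equal some $D$ for large $l$. The map $(x,t)\mapsto(Mx+tQ,t)$ is non-random on $D$ and preserves $D$. By (A1), $D\cap\{t=0\}=\{0\}$, and then (A2) gives $D=\{0\}$. By compactness of the unit sphere, there are $l$ and $\delta>0$ such that two independent copies $G',G''$ of $G_l$ satisfy
$$P\big(|G'(x)-G''(x)|>\delta(1+|x|)\big)\ge\delta,\qquad x\in\mathbb R^d.\tag{2.6}$$

Suppose that $|R_n|$ does not tend to infinity in probability. Along a subsequence, the laws of $R_{n-j}$ converge vaguely to measures $\kappa_j$, $j\ge0$, with $\kappa_0\ne0$. Each $g_k$ is a homeomorphism of $\mathbb R^d\cup\{\infty\}$, so one step of the recursion takes $\kappa_{j+1}$ to $\kappa_j$. These measures therefore have the same mass, and we normalize them.

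Let $U_j$ have law $\kappa_j$ and be independent of all the maps. Then $G_j(U_j)$ has law $\kappa_0$. Hence $\Pi_j(G'(U_{j+l})-G''(U_{j+l}))$ is tight, being a difference of two vectors with law $\kappa_0$. By (2.1) and then (2.6), $\|\Pi_j\|(1+|U_{j+l}|)$ is tight. It follows that $\Pi_jU_j$ is tight, and so is $R_j=G_j(U_j)-\Pi_jU_j$.

The recursion is Feller, so it has a stationary law. By (A1) and (A2) it has no proper invariant affine subspace. Under these two conditions, Bougerol and Picard [6, Theorem 2.4] show that a.s. $\Pi_n\to0$ and $R_n$ converges. ∎

Write $q(U)=\sup_xP(x\le U\le x+1)$.

**Lemma 3.** *(a) If the modulus is random, then $q(S_n)\to0$.*

*(b) If $S_n=O_P(w_n)$, then $w_n/n^\beta\to\infty$ for every $\beta<1/2$.*

*Proof.* (a) Reweight the law of $M$ by a density proportional to $\exp(-\|M\|-\|M^{-1}\|)$. The support is unchanged. By (1.4), a product $C_l$ of $l$ independent reweighted matrices satisfies $q(\ln\|C_l\|)\to0$.

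Fix $l$. Choose uniformly one of $\lfloor n/l\rfloor$ disjoint blocks of length $l$ in $M_1,\dots,M_n$, and resample it from the reweighted law. The density of the new sequence with respect to the old one is an average of i.i.d. variables with mean one, so it tends to $1$ in $L^1$. Given the position of the block, the new product is $\Pi'C_l\Pi''$ with independent factors. Two applications of (2.1) give
$$\limsup_n q(S_n)\le2\varepsilon(K)+(2K+2)\,q(\ln\|C_l\|).$$
Let $l\to\infty$ and then $K\to\infty$.

(b) By (a), or because $S_n=n\ln\rho$, we have $|S_n|\to\infty$ in probability. Let $\varphi_n$ be the characteristic function of $S_n$, and let $\tau_n$ be the least $\tau>0$ with $|\varphi_n(\tau)-1|=1/2$. Then $\tau_n\to0$.

Let $j$ be a power of $2$, and put $k=4j^2$ and $m=\lfloor n/k\rfloor$. By (2.5), $|\varphi_m^k-1|\le0.6$ on $[0,\tau_n]$ for large $n$. Taking the continuous logarithm gives $|\varphi_m-1|<2/k$ there. Every characteristic function satisfies $|1-\varphi(2\tau)|\le4|1-\varphi(\tau)|$, so $\tau_m\ge j\tau_n$. Iteration yields $\tau_n=O(n^{-\ln j/\ln k})$. Tightness of $S_n/w_n$ implies $\liminf\tau_nw_n>0$. Now take $j$ large. ∎

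## 3. The case of linear norming

We first isolate the only situation in which $|R_n|$ has a non-random order of magnitude. In every other situation $\ln|R_n|$ can be replaced by $Z_n$.

**Theorem 2.** *(a) In the exceptional case,*
$$\ln|R_n|-n\ln\rho\xrightarrow{d}\ln|\tilde R|,\qquad\tilde R=\sum_{k\ge1}M_1^{-1}\cdots M_k^{-1}Q_k,$$
*and the limit is finite and non-degenerate.*

*(b) In every other divergent case, $q(\ln|R_n|)\to0$ and*
$$\sup_z\big|P(Z_n>z)-P(\ln|R_n|>z)\big|\to0.\tag{3.1}$$

**Remark.** Part (a) uses the inversion from [11, Sections 2 and 3]. Part (b) rules out a non-degenerate limit for $(R_n-c_n)/e_n$ with scalars $e_n>0$. Such a limit would keep $\ln|R_n|$ near $\ln(e_n+|c_n|)$ with probability bounded away from zero.

*Proof of Theorem 2.* For non-random modulus we have $\rho^{-n}|R_n|=|\Pi_n^{-1}R_n|\overset d=|\tilde R_n|$. Here $\tilde R_n$ is generated by $(M^{-1}Q,M^{-1})$, which also satisfies (A1)–(A3).

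In case (a), $\tilde R_n\to\tilde R$ a.s. If $\tilde R$ had atoms, those of largest mass would form a finite invariant set. Its barycenter would contradict (A2). The support of $\tilde R$ is mapped into itself by similarities of ratio $1/\rho$, and by (A1) it spans $\mathbb R^d$ affinely. If it lay on a sphere, it would also lie on a sphere $\rho$ times larger, hence in a hyperplane. So $|\tilde R|$ is non-degenerate.

We turn to (b). For fixed $j$, divergence gives
$$\ln|R_{n+j}|=\ln|\Pi_jR_n'|+o_P(1).\tag{3.2}$$
Hence $\limsup_nq(\ln|R_n|)\le\varepsilon(K)+(K+4)q(S_j)$. If the modulus is random, Lemma 3(a) shows that $q(\ln|R_n|)\to0$.

If the modulus is $\rho<1$, the right side of (3.2) is $\ln|R_n'|+j\ln\rho+o_P(1)$. The left side is $\ln|R_n|+o_P(1)$, since $R_{n+j}-R_n\to0$ in probability. Thus, uniformly in $x$,
$$P(\ln|R_n|\in[x,x+1])\le P(\ln|R_n|\in[x-1,x+2]+j\ln\rho)+o(1).$$
Arbitrarily many of the intervals on the right are disjoint, so again $q(\ln|R_n|)\to0$. If $\rho>1$ and $EY=\infty$, the terms of $\tilde R_n$ are a.s. unbounded. Then $\tilde R_n$ diverges by Lemma 2, and the preceding argument applies to it.

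To prove (3.1), write $R_n=R_j+\Pi_jR'_{n-j}$, with $j$ large and fixed. As $n\to\infty$, $|R_j|=o_P(\|\Pi_j\||R'_{n-j}|)$. So (2.2) implies
$$\lim_{K\to\infty}\limsup_{n\to\infty}\sup_{A\in\Gamma}P\big(|AR_n|<e^{-K}\|A\||R_n|\big)=0.$$
Combine this with divergence and $q(\ln|R_n|)\to0$. With probability tending to one, uniformly in $A\in\Gamma$ and $r\in\mathbb R^d$, we get $|AR_n|\ge\|A\|$ and $|AR_n|\notin[|r|/2,2|r|]$. Therefore
$$\eta_l:=\sup_{n\ge l}\ \sup_{A,r}P\Big(|r+AR_n|<\tfrac14(|r|+\|A\|)\Big)\to0 .$$
Stopping at the first $k$ with $|R_k|+\|\Pi_k\|>e^z$, we obtain
$$P(\ln|R_{n+l}|>z-\ln4)\ge P(Z_n>z)-\eta_l .$$
For fixed $l$, (3.2) and $q(\ln|R_n|)\to0$ show that the left side is $P(\ln|R_n|>z)+o(1)$, uniformly in $z$. Since $\ln|R_n|\le Z_n$, (3.1) follows. ∎

We shall use the following elementary fact. If $A_n\le B_n$ and both sequences have the same limit law, then $B_n-A_n\to0$ in probability, because $E(\arctan B_n-\arctan A_n)\to0$.

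## 4. The case $b_n=0$

**Theorem 3.** *Assume (1.2), with $\nu_+\ne0$ or $L_1^+$ non-constant. Then $(a_n)$ is regularly varying with index $1/\alpha$ for some $\alpha\in(0,2]$. There is an $\alpha$-stable marked Lévy process with characteristics $L_1,\nu_+$, and*
$$a_n^{-1}\big(S_{\lfloor nt\rfloor},\ln|R_{\lfloor nt\rfloor}|\big)_{t>0}\longrightarrow(L_t,W_t)_{t>0}$$
*in finite-dimensional distributions. The variable $W_1$ is non-degenerate.*

**Remarks.** (1) For $d=1$ many instances are known, often with convergence in a Skorokhod topology. A Brownian $L$ without marks, and $L=0$, occur in [11]. A negative drift with marks occurs in [7, 16], a Brownian motion with marks in [12, 19], and stable processes with jumps in [13, 18].

(2) Every stable marked process with $L\ne0$ arises already for $d=1$. Take $Q=e^{W_1}$ and $M=\pm e^{L_1}$ with an independent fair sign.

(3) If $d=1$ and $M$ takes both signs, the sign of $R_n$ is asymptotically fair and independent of the normalized logarithm. Indeed, $\operatorname{sgn}R_{n+j}=\operatorname{sgn}\Pi_j\operatorname{sgn}R_n'$ with probability tending to one. Use (3.2) and let $j\to\infty$. The same applies in case (ii) of Theorem 1.

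The next lemma will serve for both directions of Theorem 1.

**Lemma 4.** *Let $n\to\infty$ along a subsequence on which $w_n\to\infty$. Suppose that $\xi_{\lfloor nt\rfloor}/w_n$ has a limit law $\mu_t$ for every rational $t>0$, and that the second marginal of $\mu_t$ tends to $\delta_0$ as $t\to0$. Then there is a marked Lévy process such that $\xi_m/w_n\xrightarrow{d}(L_t,W_t)$ whenever $m/n\to t$. Moreover,*
$$nP\big((X,Y)/w_n\in\cdot\big)\to\nu_+\qquad\text{and}\qquad k\mu_{1/k}\to\nu_+\quad(k\to\infty).\tag{4.1}$$

*Proof.* By (2.5), $(\mu_t)$ is a convolution semigroup for $*$, indexed by the positive rationals. In particular, its first marginals are those of a Lévy process $L$. For $j\le m$ we have $S_m-Z'_{m-j}\le S_j\le Z_j\le Z_m$. Hence, for each $\delta>0$,
$$\lim_{t\to0}\limsup_n\max_{j\le nt}P(|\xi_j|>\delta w_n)=0.\tag{4.2}$$

Let $(x_{k,i},y_{k,i})$, $i\ge1$, be i.i.d. with law $\mu_{1/k}$. The largest of $y_{k,1},\dots,y_{k,j}$ is at most the second coordinate of the product of the first $j$ pairs, plus the largest absolute partial sum of their first coordinates. For rational $t\ge1/k$ this gives
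$$1-\big(1-\mu_{1/k}(y>\delta)\big)^{kt}\le\mu_{2t}(y>\delta/2)+P\Big(\sup_{s\le2t}|L_s|>\delta/2\Big).$$
Taking $t$ small shows that $k\mu_{1/k}(y>\delta)$ is bounded in $k$. Taking $t=1$ shows that it is uniformly small for large $\delta$. The same two facts hold for $k\mu_{1/k}(|x|>\delta)$, since $L$ is a Lévy process. So, along a subsequence of the factorials, $k\mu_{1/k}$ converges weakly away from the origin to a measure $\nu$.

We apply the functional limit theorem for row-wise i.i.d. arrays [14, Chapters 15 and 16]. For all but countably many $\delta$, the walks with steps $(x_{k,i},\,y_{k,i}1_{\{y_{k,i}>\delta\}})$ converge in the $J_1$-topology to $(L,U)$. Here $L$ is marked according to $\nu$, and $U$ is the sum of the marks exceeding $\delta$. The functional $\sup_{s\le t}(L_{s-}+\Delta U_s)$ is a.s. continuous, and the truncation changes the second coordinate of the product by at most $\delta$. Letting $\delta\to0$ identifies $\mu_t$ as the law of $(L_t,W_t)$. Convergence for general $m/n\to t$ follows from (2.5) and (4.2).

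It remains to prove (4.1). Let $f$ be bounded, Lipschitz and zero on $\{y\le3\delta\}$. Put $m=\lfloor n/k\rfloor$, $J=\#\{i\le m:Y_i>\delta w_n\}$ and $\lambda=EJ$. In the following estimates $n\to\infty$ first and then $k\to\infty$.

Condition on $g_i$. The block $g_i,\dots,g_m$ has first coordinate $X_i+S'_{m-i}+O_P(1)$, and second coordinate between $Y_i$ and $Y_i+Z'_{m-i}$. By (2.5) and (4.2), it follows that
$$\xi_m=(X_i,Y_i)+o_P(w_n),\quad\text{uniformly in }i\le m\text{ and }g_i .\tag{4.3}$$
Thus $E[J;Z_m>\delta w_n/2]\ge\lambda/2$. Since $EJ^2\le\lambda+\lambda^2$, the Cauchy–Schwarz inequality gives
$$\lambda/(1+\lambda)\le4P(Z_m>\delta w_n/2)=O(1/k).$$
So $\lambda=O(1/k)$, and (4.3) yields
$$E[Jf(\xi_m/w_n)]=mEf((X,Y)/w_n)+o(1/k).$$
We may remove the factor $J$ at a cost of $O(k^{-2})$. Indeed, $E(J-1)^+\le\lambda^2$. Also, stopping when $Z_j$ first exceeds $\delta w_n$, as in the Hoffmann-Jørgensen inequality, and using (2.3), we get
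$$P(J=0,\ Z_m>3\delta w_n)\le P(Z_m>\delta w_n)^2 .$$
Consequently
$$\lim_{k\to\infty}\limsup_n\Big|nEf((X,Y)/w_n)-k\int f\,d\mu_{1/k}\Big|=0.$$
Both sequences therefore converge to the same limit, which must be $\int f\,d\nu$. ∎

*Proof of Theorem 3.* By Lemma 3(b), $a_n/n^\beta\to\infty$ for $\beta<1/2$.

If $\nu_+\ne0$, then $\max_{k\le n}Y_k/a_n$ has a non-degenerate limit with left endpoint $0$. By the Fisher–Tippett–Gnedenko theorem this limit is a Fréchet law, and $(a_n)$ is regularly varying with a positive index $1/\alpha$. If $\nu_+=0$, then $L_1$ is non-degenerate. By (2.5) and convergence of types, $L_1$ is strictly $\alpha$-stable and $a_{m+n}^\alpha\sim a_m^\alpha+a_n^\alpha$ as $m+n\to\infty$. Again $(a_n)$ is regularly varying with index $1/\alpha$. In both cases $\alpha\le2$.

It follows that $S_j=O_P(a_n)$ uniformly in $j\le n$. Stopping when $S_k$ first exceeds $2Ka_n$ and using (2.5), we find for large $K$ that
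$$P\Big(\max_{k\le n}S_k>2Ka_n\Big)\le2P(S_n>Ka_n).$$
By (2.4), $Z_n\le\ln n+\max_{0\le k\le n}S_k+\max_{k\le n}Y_k=O_P(a_n)$.

By regular variation, every subsequence now has a further subsequence to which Lemma 4 applies with $w_n=a_n$. The limit has characteristics $L_1,\nu_+$, so it does not depend on the subsequence. Regular variation also makes it $\alpha$-stable.

The variable $W_1$ is unbounded, hence non-degenerate. This is clear if $\nu_+\ne0$, since the marks are then unbounded. Otherwise $L$ is strictly stable without positive jumps and $L_1^+$ is non-constant, so $\alpha>1$ and $L_1$ is unbounded above.

Since $Z_n$ is not tight, $(R_n)$ is divergent by Lemma 2. It is not exceptional: in that case $n=O(a_n)$, which would give $\nu_+=0$ and a constant $L_1$. By (3.1), $Z_n-\ln|R_n|=o_P(a_n)$. Joint convergence at several times follows by applying (2.5) to consecutive blocks. ∎

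## 5. The case $b_n/a_n\to\infty$

In this section we assume that
$$(b_n)\text{ is regularly varying with index }1,\qquad S_n/b_n\xrightarrow{P}1,\qquad nP(Y>b_n)\to0.\tag{5.1}$$
Section 6 shows that this follows from (1.1) when $b_n/a_n\to\infty$. Changing finitely many terms, we take all $b_n$ positive.

**Theorem 4.** *Assume (5.1), $a_n\to\infty$ and $a_n=o(b_n)$. Then $(Z_n-b_n)/a_n\xrightarrow{d}V$ if and only if $(S_n-b_n)/a_n\xrightarrow{d}V$ and (1.3) holds.*

**Remark.** The corresponding theorem of [11] is proved by showing that $\Pi_n^{-1}R_n$ converges in distribution. Under (1.3) this sequence need not be tight.

*Proof of Theorem 4.* Let $T\ge1$ be a non-decreasing asymptotic inverse of $(b_n)$. It is regularly varying with index $1$. Put
$$\Sigma_n(u)=E[\min(n,T(Y));\ Y>u].$$
If $u_n\to\infty$ and $C>0$ is fixed, then
$$\sum_{k\le n}P\big(Y>\max(u_n,Cb_k)\big)\asymp\Sigma_n(u_n).\tag{5.2}$$
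By (5.1), $T(y)P(Y>y)\to0$. Hence, for $0<\epsilon<K$,
$$0\le\Sigma_n(\epsilon u_n)-\Sigma_n(Ku_n)\le T(Ku_n)P(Y>\epsilon u_n)\to0.\tag{5.3}$$

*Step 1: an upper bound.* We show that, uniformly in $n$ and $z\ge0$,
$$P(Z_n>z+u)\le P(S_n>z-u)+C\Sigma_n(u/2)+o(1),\qquad u\to\infty.\tag{5.4}$$
Let $\tau$ be the first $k$ with $S_k>z$. The sequence $(S_j^-)$ is tight, so (2.5) gives $P(\tau\le n,\ S_n\le z-u)=o(1)$.

Let $U(y)$ be the expected number of $k<\min(n,\tau)$ with $S_k>z-y$. It vanishes for $y\le0$. For large $y$, (2.5) and (5.1) show that from each such time, $\tau$ occurs within $\lceil3T(y)\rceil$ steps with conditional probability at least $1/2$. Hence $U(y)\le C\min(n,T(y))$.

On $\{\tau>n,\ Z_n>z+u\}$, (2.4) gives
$$\sum_{k\le\min(n,\tau)}\min\big(1,e^{S_{k-1}+Y_k-z-u}\big)\ge1 .$$
Now $\min(1,e^s)=P(\mathcal E>-s)$, and $Y_k$ is independent of $S_{k-1}$ and $\{\tau\ge k\}$. So this event has probability at most
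$$EU(Y+\mathcal E-u)\le C\Sigma_n(u/2)+CE[T(2\mathcal E);\ \mathcal E>u/2].$$
This proves (5.4). Since $S_n\le Z_n$, sufficiency follows from (5.2)–(5.4) with $u=\epsilon a_n$.

*Step 2: a lower bound.* Suppose that $u_n\to\infty$ and that both $S_n-b_n$ and $Z_n-b_n$ are $O_P(u_n)$. We show that
$$\Sigma_n(\epsilon u_n)\to0\qquad\text{for every }\epsilon>0.\tag{5.5}$$
We have $S_{k-1}\ge S_n-S'_{n-k+1}$. So, for large $K$ and $n$,
$$P(S_{k-1}\ge b_n-2b_{n-k+1}-Ku_n)\ge3/4,\qquad1\le k\le n.$$
The events $A_k=\{Y_k>2b_{n-k+1}+3Ku_n\}$ are independent. Condition on the last $k\le n$ for which $A_k$ occurs. This leaves the law of $g_1,\dots,g_{k-1}$ unchanged, and $Z_n\ge S_{k-1}+Y_k-O_P(1)$ by (2.5). Therefore
$$P(Z_n>b_n+Ku_n)\ge\tfrac12\Big(1-\exp\Big\{-\sum_kP(A_k)\Big\}\Big).$$
By (5.2), $\limsup_n\Sigma_n(6Ku_n)\to0$ as $K\to\infty$. Now (5.3) gives (5.5).

*Step 3: necessity.* Suppose that $(Z_n-b_n)/a_n\xrightarrow{d}V$, and let $m=\lfloor n/2\rfloor$. In probability, $Z_m/b_n\to1/2$ and $(S_m+Z'_{n-m})/b_n\to1$. So (2.5) gives
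$$Z_n=S_m+Z'_{n-m}+O_P(1).$$
The two summands are independent, so $S_m/a_n$ is tight after centering. Another use of (2.5) gives $S_n=\beta_n+O_P(a_n)$ for some constants $\beta_n\sim b_n$.

Apply Step 2 with $u_n=a_n+|b_n-\beta_n|$. By (5.4) and $S_n\le Z_n$, the sequences $(S_n-b_n)/u_n$ and $(Z_n-b_n)/u_n$ have the same limits along subsequences. Hence $Z_n-S_n=o_P(u_n)$, and so $|b_n-\beta_n|=O(a_n)+o(u_n)$. Thus $u_n=O(a_n)$. It follows that $(S_n-b_n)/a_n\xrightarrow{d}V$, and (5.5) gives (1.3). ∎

## 6. The case of arbitrary $a_n$ and $b_n$

We now assume nothing about the norming constants.

**Theorem 5.** *Let $(R_n)$ be divergent, and let $(Z_n-b_n)/a_n\xrightarrow{d}V$ with $V$ non-degenerate. Then $b_n/a_n$ has a limit in $(-\infty,\infty]$. If the limit is finite, condition (i) of Theorem 1 holds. If it is infinite, (5.1) holds.*

**Remarks.** (1) With Theorem 3, this shows that convergence of $\ln|R_n|/a_n$ to a non-degenerate law already implies joint convergence with $S_n/a_n$ at several times.

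(2) Step 3(b) below adapts the converse argument of Darling and Kac [8]. Step 4 uses Pólya peaks [4, Section 2.5]. Lemma 5 is in the spirit of Kwaśnicki's theorem [15] that a random walk is determined by its trace on a half-line; self-similarity allows a short direct proof.

**Lemma 5.** *Let $(L,W)$ be a marked Lévy process with $W_t\overset d=t^HW_1$ for all $t$, where $H>0$. Suppose that $0<EW_1^r<\infty$ for some $r>0$. Then $H$ and the law of $W_1$ determine the law of $(L_t,W_t)$ for every $t$.*

*Proof.* Fix $t,z>0$, and let $\kappa=P(z-L_t\in\cdot,\ W_t\le z)$. This is a measure on $[0,\infty)$ whose total mass is known. For every $s>0$,
$$P\big((t+s)^HW_1\le z\big)=\int P(s^HW_1\le v)\,\kappa(dv).$$
Subtract the known contribution of $\{W_1=0\}$. As $s$ varies, what remains determines the convolution of two finite measures: the image of $\kappa|_{(0,\infty)}$ under $\ln$, and $P(-\ln W_1\in\cdot,\ W_1>0)$.

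The function $\zeta\mapsto E[W_1^\zeta;W_1>0]$ is holomorphic and not identically zero in $0<\operatorname{Re}\zeta<r$, and it is continuous up to the boundary. By the reflection principle it vanishes on no interval of the imaginary axis. So the Fourier transform of the second measure is non-zero on a dense set, and the first measure is determined. This determines $\kappa$ for every $z$, and hence the joint law. ∎

*Proof of Theorem 5.* If $V$ is bounded below, shift $b_n$ by a multiple of $a_n$ so that $\operatorname{ess\,inf}V=0$. Put
$$\theta_n=b_n/a_n,\qquad w_n=a_n+|b_n|.$$
Since $Z_n\ge0$, the limit points $\theta$ of $(\theta_n)$ lie in $[0,\infty]$, and finite ones occur only if $V$ is bounded below. The corresponding limit of $Z_n/w_n$ is $(V+\theta)/(1+\theta)$, read as $1$ when $\theta=\infty$. None of these limits is identically zero. By divergence and (2.3), we therefore have $w_n\to\infty$, and $w_m=O(w_n)$ whenever $m=O(n)$.

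*Step 1: $S_n=O_P(w_n)$.* Only the lower tail needs proof. Suppose that $P(S_m<-K_mw_m)\ge\delta>0$ along a subsequence, with $K_m\to\infty$. Choose $n=n(m)$ with $w_n\asymp\sqrt{K_m}\,w_m$. This is possible because $w_{n+1}=O(w_n)$.

Fix $k$ and apply (2.3) to $k$ blocks of length $m$. We get $Z_{km}=o_P(w_n)$. We also get $S_{km}\le-K_mw_m/2$ with probability at least $1-(1-\delta)^k-o(1)$, where $K_mw_m/w_n\to\infty$. Since
$$Z_n\le Z_{km+n}\le\ln2+\max(Z_{km},S_{km}+Z_n')$$
and $k$ is arbitrary, $Z_n=o_P(w_n)$. This is a contradiction.

We call a marked Lévy process a *limit process* if it arises from $\xi_n/w_n$ by Lemma 4 along some subsequence. Step 4 will show that limit processes exist. For any limit process, convergence of types gives
$$W_t\overset d=c(t)V+\ell(t),\qquad c(t)\ge0,\quad\ell(t)=\operatorname{ess\,inf}W_t.$$
By subadditivity, no $W_t$ with $t>0$ vanishes identically.

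*Step 2: the left endpoint.* Suppose that $y_*=\sup_t\ell(t)>0$. For $0<\epsilon<y_*$, let $(L^\epsilon,W^\epsilon)$ be obtained by deleting the Poisson points with marks above $\epsilon$. On a bounded time interval this amounts to conditioning on an event of positive probability. Hence $W_t^\epsilon\ge\ell(t)$ a.s.

We claim that $L^\epsilon$ is a subordinator. Take $\epsilon<\epsilon'<y_*$ and cut $[0,1]$ into $k$ equal pieces. Almost surely, for large $k$, the $*$-increment of $(L^\epsilon,W^\epsilon)$ over each piece has second coordinate below $\epsilon'$. This is because the paths are càdlàg, and the points with $|x_i|+y_i$ above any given positive level eventually fall in different pieces.

If $P(L_1^\epsilon<0)>0$, then for some $k$ an increment lies in $\{x<0,\ y<\epsilon'\}$ with positive probability. Repeating such increments gives $P(W_t^\epsilon<\epsilon')>0$ for all $t$. This contradicts $\epsilon'<y_*$ and proves the claim.

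The drift $\gamma$ of $L^\epsilon$ does not depend on $\epsilon$. We have $W_t^\epsilon\le L_t^\epsilon+\epsilon$ and $\operatorname{ess\,inf}L_t^\epsilon=\gamma t$, so $\ell(t)\le\gamma t$. By considering the first mark above $\epsilon$, we also see that $W_t\ge\min(\gamma t,\epsilon)$. Consequently
$$\ell\equiv0\qquad\text{or}\qquad\ell(t)=\min(\gamma t,y_*)\ \text{ with }\gamma>0,\ 0<y_*\le\infty.\tag{6.1}$$

*Step 3: the scale.* We show that either $L_t=W_t=t$, which we call the *trivial* limit, or
$$c(t)=c(1)t^H,\qquad c(1)>0,\tag{6.2}$$
where $H>0$ depends only on $V$.

(a) Suppose that $\nu_+\ne0$. By (4.1), the maximum of $k$ independent copies of $W_{1/k}$ converges to the law with distribution function $\exp\{-\nu(y>z)\}$, $z>0$. This law is non-degenerate and has left endpoint $0$. The Fisher–Tippett–Gnedenko theorem shows that $\nu(y>z)=\lambda z^{-\alpha}$ for some $\lambda,\alpha>0$. It also shows that $P(V>z)$ is regularly varying with index $-\alpha$. In particular, every $W_t$ is unbounded and $c(t)>0$.

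For each $K$,
$$P(W_s>z)+P(W_s\le z,\ L_s>-K)P(W_t>z+K)\le P(W_{s+t}>z)\le P(W_s+W_t'>z).$$
Divide by $P(V>z)$, let $z\to\infty$, and then let $K\to\infty$. We obtain $c(s+t)^\alpha=c(s)^\alpha+c(t)^\alpha$. This gives (6.2) with $H=1/\alpha$.

(b) Suppose that $\nu_+=0$. Then $L$ has no positive jumps and $W$ is its supremum. If $\ell\not\equiv0$, Step 2 makes $L$ a pure drift. Then $W_1$ is constant, so it equals $1$ and the limit is trivial.

Otherwise $W_t\overset d=c(t)V$, where $c$ is positive, continuous and non-decreasing, with $c(0+)=0$. For a Lévy process without positive jumps that is not non-increasing, the supremum at an independent exponential time is exponential [2, Chapter VII, Corollary 2]. So for each $u>0$ there is $\Phi(u)>0$ such that $\Phi(u)c(\mathcal E/u)V$ is standard exponential.

The characteristic function of $\ln\mathcal E$ has no zeros. Hence the law of $\Phi(u)c(\mathcal E/u)$ does not depend on $u$. Comparing quantiles gives $\Phi(u)c(t/u)=\Phi(1)c(t)$, which implies (6.2). Moreover, $V$ has all positive moments, and $\operatorname{var}(\ln V)=(1-H^2)\operatorname{var}(\ln\mathcal E)$ determines $H$.

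The tail of $V$ distinguishes (a) from (b). So all non-trivial limit processes have the same $H$. If there are none, put $H=1$.

*Step 4: $w_m/w_n\to0$ whenever $m/n\to0$.* Fix $0<\beta<\min(H,1/2)$ and put $f(n)=w_n/n^\beta$. By Step 1 and Lemma 3(b), $f(n)\to\infty$.

Suppose that $m_i/n_i\to0$ while $w_{m_i}/w_{n_i}$ stays away from zero. Let $p_i$ maximize $f$ on $\{1,\dots,n_i\}$. Then $p_i\to\infty$ and
$$f(p_i)/f(n_i)\ge f(m_i)/f(n_i)\to\infty .$$
Since $w_{p_i}=O(w_{n_i})$, it follows that $n_i/p_i\to\infty$. Thus, for every fixed $t>0$ and large $i$,
$$w_{\lfloor p_it\rfloor}\le t^\beta w_{p_i}.$$
Lemma 4 now applies along a subsequence of $(p_i)$. It gives a limit process for which the family $(W_t/t^\beta)_{t>0}$ is tight. As $t\to\infty$, this contradicts Step 3.

By Steps 1 and 4, every subsequence has a further subsequence that produces a limit process.

*Step 5: $(\theta_n)$ converges in $[0,\infty]$.* Consider a limit process along which $\theta_n\to\theta<\infty$. Rescale it so that the norming is $a_n$. Then $W_t\overset d=t^HV+\ell(t)$ and $\ell(1)=\theta$. By convergence of types,
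$$\theta_m\to t^{-H}\ell(t)\qquad\text{when }m/n\to t>0.\tag{6.3}$$
In particular, $\theta_{n+1}-\theta_n\to0$ along bounded subsequences. So the set of limit points is connected, and we may assume that it contains some $\theta\in(0,\infty)$.

For such a $\theta$ we are in case (a) of Step 3, and $\ell(t)=\gamma t$ for small $t$. By Step 2, $L$ agrees near time zero with a subordinator of drift $\gamma$. Hence $\sup_{s\le t}|L_s-\gamma s|=o_P(t)$ as $t\to0$. Therefore $W_t=\tilde W_t+o_P(t)$, where $\tilde W_t=\sup_{t_i\le t}(\gamma t_i+y_i)$. For $\eta>0$,
$$P\big(\tilde W_t\le(\gamma+\eta)t\big)=\exp\Big\{-\lambda t^{1-\alpha}\int_0^1(\eta+\gamma s)^{-\alpha}ds\Big\}.\tag{6.4}$$

We first exclude $\alpha>1$. In that case, letting $t\to0$ in $t^{-H}W_t$ gives $P(V\le z)=\exp(-\lambda z^{-\alpha})$. So, for small $t$,
$$P\big(W_t\le(\gamma+2\eta)t\big)=\exp\{-\lambda t^{1-\alpha}(2\eta)^{-\alpha}\}.\tag{6.5}$$
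Conditioning on the event in (6.4) deletes Poisson points from $[0,t]$. For small $t$ it deletes all those with marks above a fixed $\epsilon<y_*$, so the conditioned $L$ is dominated by $L^\epsilon$. With conditional probability tending to one, we then have $L_s\le\gamma s+\eta t$ for all $s\le t$. Thus (6.5) is at least half of (6.4) for small $t$. Letting $t\to0$ gives
$$(2\eta)^{-\alpha}\le\int_0^1(\eta+\gamma s)^{-\alpha}ds,$$
which is false for small $\eta$.

If $\alpha=1$, (6.4) gives $P(V\le\eta)=(\eta/(\eta+\gamma))^{\lambda/\gamma}$. So $\gamma$ is determined by $V$, and by (6.1) every finite limit point of $(\theta_n)$ is at most $\gamma$.

Put $\Theta=\gamma$ if $\alpha=1$, and $\Theta=\infty$ if $\alpha<1$. Letting $t\to0$ in (6.3) shows that $\Theta$ is a limit point. By connectedness, $\Theta=\limsup\theta_n$.

Suppose that $\liminf\theta_n<C<\Theta$. Consider any limit process with $\ell(1)\le C$, and let $2\le t\le4$. If $H>1$, (6.1) gives $t^{-H}\ell(t)\le2^{1-H}C$. If $H=1$, then $\ell(1)<\gamma$, so (6.1) gives $\ell(t)=\ell(1)$ and $t^{-1}\ell(t)\le C/2$. Both bounds are strictly below $C$. By (6.3) and a subsequence argument, for all large $n$,
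$$\theta_n\le C\quad\Longrightarrow\quad\theta_m\le C\ \text{ for }2n\le m\le4n.$$
Iterating, we get $\theta_m\le C$ for all large $m$. This contradicts $C<\Theta$.

*Step 6: conclusion.* Suppose that $\theta_n\to\theta<\infty$. By (6.3), every limit process, normed by $a_n$, satisfies $W_t\overset d=t^H(V+\theta)$. By Step 3, $V$ has a finite moment of some positive order. Lemma 5 shows that the laws of $(L_t,W_t)$ do not depend on the subsequence. So Lemma 4 applies along the whole sequence and yields (1.2). If $\nu_+=0$ and $L_1^+$ were constant, then $W_1$ would be constant. Hence condition (i) holds.

Suppose that $\theta_n\to\infty$. Then $w_n\sim b_n$ and $W_1=1$, so every limit process is trivial. Lemma 4 gives $S_n/b_n\xrightarrow{P}1$, $b_{\lfloor nt\rfloor}/b_n\to t$ and $nP(Y>b_n)\to0$. This is (5.1). ∎

*Proof of Theorem 1.* By Theorem 2(b), (1.1) is equivalent to $(Z_n-b_n)/a_n\xrightarrow{d}V$, and it forces $a_n\to\infty$. Necessity follows from Theorems 5 and 4. Sufficiency of (i), and the form of the limit in that case, follow from Theorem 3.

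Assume (ii). The modulus is then random, so $a_n\to\infty$ by Lemma 3(a). Also $S_n/b_n\xrightarrow{P}1$, and (2.5) gives $b_{m+n}\sim b_m+b_n$ as $m+n\to\infty$. Hence $(b_n)$ is regularly varying with index $1$. Condition (1.3) implies $nP(Y>2b_n)\to0$, and regular variation then gives (5.1). Theorem 4 yields (1.1).

Finally, by (2.5), $S_{kn}$ is a sum of $k$ independent copies of $S_n$ up to $O_P(1)$. By convergence of types, $V$ is stable with some index $\alpha\le2$, and $a_{2n}/a_n\to2^{1/\alpha}$. Since $b_{2n}/b_n\to2$ and $a_n=o(b_n)$, we have $\alpha\ge1$. ∎

## References

[1] Benoist, Y. and Quint, J.-F. (2016). Central limit theorem for linear groups. *Ann. Probab.* **44** 1308–1340.

[2] Bertoin, J. (1996). *Lévy Processes.* Cambridge Univ. Press.

[3] Bingham, N.H. (1973). Maxima of sums of random variables and suprema of stable processes. *Z. Wahrsch. Verw. Gebiete* **26** 273–296.

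[4] Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987). *Regular Variation.* Cambridge Univ. Press.

[5] Bougerol, P. and Lacroix, J. (1985). *Products of Random Matrices with Applications to Schrödinger Operators.* Birkhäuser.

[6] Bougerol, P. and Picard, N. (1992). Strict stationarity of generalized autoregressive processes. *Ann. Probab.* **20** 1714–1730.

[7] Buraczewski, D. and Iksanov, A. (2015). Functional limit theorems for divergent perpetuities in the contractive case. *Electron. Commun. Probab.* **20**. arXiv:1411.2235.

[8] Darling, D.A. and Kac, M. (1957). On occupation times for Markoff processes. *Trans. Amer. Math. Soc.* **84** 444–458.

[9] Goldie, C.M. and Maller, R.A. (2000). Stability of perpetuities. *Ann. Probab.* **28** 1195–1218.

[10] Grincevičius, A.K. (1975). Limit theorems for products of random linear transformations on the line. *Lithuanian Math. J.* **15** 568–579.

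[11] Hitczenko, P. and Wesołowski, J. (2011). Renorming divergent perpetuities. *Bernoulli* **17** 880–894.

[12] Iksanov, A. and Pilipenko, A. (2014). On the maximum of a perturbed random walk. *Statist. Probab. Lett.* **92** 168–172.

[13] Iksanov, A., Pilipenko, A. and Samoilenko, I. (2017). Functional limit theorems for the maxima of perturbed random walks and divergent perpetuities in the $M_1$-topology. *Extremes* **20** 567–583.

[14] Kallenberg, O. (2002). *Foundations of Modern Probability*, 2nd ed. Springer.

[15] Kwaśnicki, M. (2020). Random walks are determined by their trace on the positive half-line. *Ann. H. Lebesgue* **3** 1389–1397.

[16] Pakes, A.G. (1983). Some properties of a random linear difference equation. *Austral. J. Statist.* **25** 345–357.

[17] Péneau, A. (2026). Convergence to stable laws for products of random matrices. arXiv:2601.04863.

[18] Rachev, S.T. and Samorodnitsky, G. (1995). Limit laws for a stochastic process and random recursion arising in probabilistic modelling. *Adv. in Appl. Probab.* **27** 185–202.

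[19] Wang, Y. (2014). Convergence to the maximum process of a fractional Brownian motion with shot noise. *Statist. Probab. Lett.* **90** 33–41.
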